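# Nambu-Goldstone modes in non-equilibrium steady states with arbitrary electric and magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-wavelength dispersion relation of the Nambu-Goldstone mode in current-carrying steady states of the massless D3/D7 model, for arbitrary constant electric and magnetic fields and any direction of the momentum. It was previously known only when the electric field and the momentum are both perpendicular to the magnetic field, where the mode drifts with a fixed velocity. For that case we prove that the drift is slower than light, and we obtain the diffusion tensor as a radial integral. We then show that the drift law is special to $\vec E\cdot\vec B=0$. At any other angle the anomaly makes the condensate precess, and at finite density the Nambu-Goldstone mode mixes with the charge mode at first order in the momentum. We prove that if the precession slows down as the density increases, one of the two modes grows at a rate linear in the momentum. This criterion holds at any temperature and field strength. We also show analytically that an arbitrarily weak electric field meets it in an open region of the phase diagram.

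## 1 Introduction

The AdS/CFT correspondence [1] gives access to strongly coupled matter far from equilibrium. A well-controlled example is a probe brane in a constant electric field [2, 3]. The flavor current dissipates energy into the adjoint plasma, and the flavor sector settles into a non-equilibrium steady state (NESS). Its collective excitations are the quasinormal modes (QNMs) of the brane [4], which can be computed without assuming local equilibrium.

In the massless D3/D7 model [5], a magnetic field breaks the $U(1)$ chiral symmetry spontaneously. The broken phase survives at finite density [6, 7] and in a NESS [8]. Ishigaki and Matsumoto [9] studied its Nambu-Goldstone (NG) mode with the electric field and the momentum perpendicular to the magnetic field. They found numerically that the mode is diffusive, as expected in an open system [10], and derived a drift $\omega=\vec\beta\cdot\vec k$ in the NESS. They left open the analytic diffusion coefficient, whether the drift is always slower than light, and the dependence on momentum along $\vec B$.

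Matsumoto and Tanaka [11] recently computed the modes along $\vec B$ numerically at $\vec E=0$. They found a chiral magnetic wave and a slowly growing mode $\omega\simeq iak^2$. For $\vec E\cdot\vec B\neq0$, Kharzeev and Yee [12] showed that the anomaly makes the brane rotate, and rotating branes have been used to compute anomalous transport [13, 14]. To our knowledge, the gapless modes of the rotating state at finite density have not been obtained.

In this paper, we remove both restrictions of [9]. We find that two gapless modes obey the quadratic equation (3.3), whose coefficients are fixed by static data at the effective horizon. For $\vec E\cdot\vec B=0$ the equation factorizes, and the drift law of [9] extends to all directions. For $\vec E\cdot\vec B\ne0$ the condensate precesses with a frequency $\Omega$ that depends on the charge density $D$. We show that this state is unstable, with a growth rate linear in $|\vec k|$, whenever

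$$D\,\Omega\,\frac{d\Omega}{dD}<0 .\tag{1.1}$$

As in the fluid/gravity correspondence [15], we build the slow modes from a family of homogeneous solutions. The instability is a holographic counterpart of Crowley's clumping of sedimenting spheres [16], whose continuum theory is due to Lahiri and Ramaswamy [17].

Section 2 describes the steady states. Section 3 derives the dispersion relation and applies it to perpendicular fields. Section 4 treats the precessing state, and section 5 contains our conclusions. Two technical steps are carried out in the appendices.

## 2 Holographic setup

### 2.1 Background

We set the AdS radius, $2\pi\alpha'$ and $2\pi^2T_{D7}$ to one. The geometry is

$$ds^2=g\Big(-f\,dt^2+d\vec x^{\,2}+\frac{du^2}{f}\Big)+d\theta^2+s\,d\psi^2+c\,d\Omega_3^2,\tag{2.1}$$

where

$$g=u^{-2},\qquad f=1-u^4/u_H^4,\qquad s=\sin^2\theta,\qquad c=\cos^2\theta .$$

The bath temperature is $T=1/(\pi u_H)>0$. We write $G_{ab}$ for the five-dimensional part of (2.1). Greek indices run over $t,x,y,z$, and a prime denotes $\partial_u$. After integration over $S^3$, the D7-brane Lagrangian is

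$$\mathcal L=-L_0+\frac{\kappa}{8}\,\epsilon^{abcde}\partial_a\psi F_{bc}F_{de},\qquad L_0=\cos^3\theta\sqrt{-\det M},\tag{2.2}$$

with

$$M_{ab}=G_{ab}+\partial_a\theta\,\partial_b\theta+s\,\partial_a\psi\,\partial_b\psi+F_{ab},\qquad \kappa=1-c^2,\qquad \epsilon^{utxyz}=1 .$$

The constant in $\kappa$ does not affect the equations of motion. It is chosen as in [12], so that the Ramond-Ramond potential is regular at $\theta=0$.

We consider the homogeneous configurations

$$\theta=\theta(u),\qquad \psi=q_\mu x^\mu+\phi(u),\qquad A_\mu=-\tfrac12F_{\mu\nu}x^\nu+a_\mu(u),\tag{2.3}$$

with constant $q_\mu=(\Omega,\vec q\,)$, $F_{it}=E_i$ and $F_{ij}=\epsilon_{ijk}B_k$. The boundary block of $M$ is $\hat M=h+F$, where $h_{\mu\nu}=G_{\mu\nu}+s\,q_\mu q_\nu$. Let $Q=-\det\hat M$. We define $P$, $K^\mu$ and $j^\mu$ from the inverse of $M$:

$$P=L_0M^{uu}=\frac{c^3Q}{L_0},\qquad K^\mu+j^\mu=-L_0M^{u\mu},\qquad K^\mu-j^\mu=-L_0M^{\mu u}.\tag{2.4}$$

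Block inversion gives two identities:

$$(h\mp F)_{\mu\nu}(K\pm j)^\nu=P\,(s\,q_\mu\phi'\pm a_\mu'),\tag{2.5}$$

$$PL_0M^{\mu\nu}=(K-j)^\mu(K+j)^\nu-c^3\,(\operatorname{adj}\hat M)^{\mu\nu}.\tag{2.6}$$

The current $J^\mu=-\partial\mathcal L/\partial a'_\mu$ and the axial flux $\mathcal T=\partial\mathcal L/\partial\phi'$ are independent of $u$. Explicitly,

$$\begin{gathered}J^t=j^t-\kappa\,\vec B\cdot\vec q,\qquad \vec J=\vec j+\kappa\,(\Omega\vec B+\vec q\times\vec E),\\ \mathcal T=s\,(K^\mu q_\mu-P\phi')-\kappa\,\vec E\cdot\vec B .\end{gathered}\tag{2.7}$$

The effective horizon $u_*$ is the first zero of $Q$. We consider regular horizons, at which this zero is simple, the fields are smooth and $L_0>0$. Put

$$n=j^t(u_*),\qquad N=K^t(u_*),\qquad \nu=n/N,$$

where $N>0$ selects the future horizon. Since $P(u_*)=0$, eqs. (2.5) and (2.6) give

$$(h\mp F)(K\pm j)=0,\qquad N^2-n^2=c^3\det\hat M_{ij}\qquad\text{at }u=u_* .\tag{2.8}$$

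These generalize the reality conditions of [2, 3]. In the algebraic relations below, all functions are evaluated at $u_*$.

To solve (2.8), let $S$ be the inverse of the map $\vec x\mapsto g\vec x-\vec x\times\vec B$, and let $S_\pm=(S\pm S^T)/2$. Then $SS^T=S^TS=S_+/g$ and $\partial_gS=-S^2$. We also define

$$\vec U=S_+\vec E=\frac{g^2\vec E+(\vec E\cdot\vec B)\vec B}{g\,(g^2+B^2)},\qquad \vec V=S_-\vec E=\frac{\vec E\times\vec B}{g^2+B^2}.$$

To first order in $\vec q$, the spatial components of (2.8) read

$$\vec K+\vec j=(N+n)\,S(\vec E-s\Omega\vec q\,),\qquad \vec K-\vec j=-(N-n)\,S^T(\vec E+s\Omega\vec q\,).$$

Together with the time component, they yield

$$\begin{aligned}\vec j&=N\vec U+n\vec V-s\Omega\,(nS_++NS_-)\,\vec q,\\ \vec K&=N\vec\beta+O(\vec q\,),\qquad \vec\beta\equiv\nu\vec U+\vec V,\\ gf&=\vec E\cdot\vec U+s\Omega^2+2s\Omega\,\vec V\cdot\vec q,\\ N^2&=n^2+c^3g\,(g^2+B^2).\end{aligned}\tag{2.9}$$

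At $\vec q=0$ the third line implies a bound that we will use repeatedly:

$$\ell\equiv|S\vec E|^2=U^2+V^2=\frac{\vec E\cdot\vec U}{g}=f-\frac{s\Omega^2}{g}\le f<1 .\tag{2.10}$$

### 2.2 Chiral symmetry breaking

Given $(\theta_*,n,q_\mu)$, with $\theta_*=\theta(u_*)$, the horizon conditions fix $u_*$, $J^\mu$ and $\mathcal T$. Appendix A shows that they also fix the regular solution, which depends smoothly on these data and on $\vec E$, including at $\vec E=0$.

The complex quark mass in the co-rotating frame is $m_1+im_2=\lim_{u\to0}e^{i\phi}\sin\theta/u$. We study massless solutions with $\vec q=0$ and $0<\theta<\pi/2$ on $0<u\le u_*$. They behave as $\theta\simeq\theta_2u^3$ with $\theta_2\neq0$, and we choose $\phi(0)=0$. Their charge density is $D=n$.

Near the boundary $P\simeq u^{-3}$ and $\delta\phi\simeq\delta m_2/(\theta_2u^2)$, so a nearby steady state has $\delta\mathcal T=2\theta_2\,\delta m_2$. The massless condition is therefore $m_1=\mathcal T=0$. Evaluating $\mathcal T=0$ at the horizon and using $\kappa=s(1+c)$, we obtain

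$$N\Omega+\vec K\cdot\vec q=(1+c)\,\vec E\cdot\vec B .\tag{2.11}$$

This is the balance between the anomalous torque and the friction on the rotating brane. The condensate precesses exactly when $\vec E\cdot\vec B\ne0$.

We assume throughout that the state is not at a turning point of its branch:

$$\frac{\partial(m_1,\mathcal T)}{\partial(\theta_*,\Omega)}\bigg|_{n,\vec q}\neq0 .\tag{2.12}$$

The nearby massless states then define smooth functions $\theta_*(n,\vec q\,)$ and $\Omega(n,\vec q\,)$.

## 3 Nambu-Goldstone mode in a general steady state

### 3.1 Fluctuation

We take $\vec E\ne0$ and perturb all six fields $X=(\theta,\psi,A_\mu)$ in the gauge $A_u=0$. The perturbations are proportional to $e^{ik_\mu x^\mu}$ with $k_\mu=(-\omega,\vec k)$. They obey six radial equations and the Gauss constraint $k_\mu\delta J^\mu=0$, whose left side is independent of $u$ by the radial equations.

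The ingoing condition is regularity at $u_*$ [18]. Appendix A shows that the regular solutions of the radial equations form a seven-dimensional space, with a basis analytic in $k_\mu$ near zero. A QNM must satisfy seven conditions: $\delta A_\mu(0)=0$, $\delta m_1=\delta m_2=0$, and the Gauss constraint. The QNM frequencies are thus the zeros of an analytic $7\times7$ determinant, as in [19].

At $k_\mu=0$ the basis consists of

- four constant shifts of $A_\mu$;
- the derivatives of the steady state with respect to $\theta_*$ and $n$, taken with $a_\mu(0)=0$;
- the constant shift of $\psi$.

The derivative of the steady state with respect to $q_\nu$ is also a regular solution, of the form $\delta\psi=x^\nu+\cdots$. It supplies the $O(k)$ term in the continuation of the last basis element, up to multiples of the other elements, which do not change the determinant.

The four shifts of $A_\mu$ contribute $1+O(k)$ to the block of $\delta A_\mu(0)$. They contribute $O(k)$ to $\delta m_{1,2}$ and $O(k^2)$ to the constraint. The other three columns contribute $O(k)$, $O(k)$ and $O(k^2)$ to $\delta A_\mu(0)$. Eliminating the $4\times4$ block therefore leaves, up to a nonzero constant factor,

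$$\det\begin{pmatrix}\partial_{\theta_*}m_1&\partial_nm_1&k_\nu\,\partial m_1/\partial q_\nu\\ \partial_{\theta_*}\mathcal T&\partial_n\mathcal T&k_\nu\,\partial\mathcal T/\partial q_\nu\\ k_\mu\partial_{\theta_*}J^\mu&k_\mu\partial_nJ^\mu&k_\mu k_\nu\,\partial J^\mu/\partial q_\nu\end{pmatrix}+O(k^3).\tag{3.1}$$

Every entry is a derivative of the homogeneous solution.

### 3.2 Dispersion relation

The determinant in (3.1) vanishes when a variation of the steady state with $\delta q_\mu=ik_\mu\delta\psi$ stays massless and satisfies $k_\mu\delta J^\mu=0$. In this last condition the terms proportional to $\kappa\,\delta q_\mu$ cancel, leaving

$$\omega\,\delta n=\vec k\cdot(\delta\vec j+\Omega\vec B\,\delta\kappa).$$

On the massless family we write

$$\delta\Omega=\Omega_D\,\delta n-\vec b\cdot\delta\vec q,\qquad \delta\vec j+\Omega\vec B\,\delta\kappa=\vec v\,\delta n+w\,\delta\vec q,\tag{3.2}$$

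where $w$ is a $3\times3$ matrix and $\Omega_D=d\Omega/dD$ at fixed $\vec E$, $\vec B$ and $T$. With $w(\vec k)=\vec k\cdot w\vec k$, the two remaining equations are

$$(\omega-\vec b\cdot\vec k)\,\delta\psi=i\Omega_D\,\delta n,\qquad(\omega-\vec v\cdot\vec k)\,\delta n=i\,w(\vec k)\,\delta\psi .$$

The coefficient of $\omega^2$ in (3.1) is, up to sign, the Jacobian (2.12). We conclude that exactly two QNM frequencies tend to zero with $\vec k$, and that they satisfy

$$(\omega-\vec b\cdot\vec k)(\omega-\vec v\cdot\vec k)+\Omega_D\,w(\vec k)=O(k^3).\tag{3.3}$$

By analyticity, simple roots of the left side give the frequencies up to $O(k^2)$. A double root gives them up to $O(k^{3/2})$.

The coefficients follow by varying (2.9) and (2.11). Regarding $N$ as a function of $(n,c,g)$, we find

$$\delta\Omega=-\vec\beta\cdot\delta\vec q+\Omega\Big(\frac{\delta c}{1+c}-\frac{\nu\,\delta n+\partial_cN\,\delta c+\partial_gN\,\delta g}{N}\Big),\tag{3.4}$$

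$$\begin{aligned}\delta\vec j+\Omega\vec B\,\delta\kappa={}&\vec\beta\,\delta n-s\Omega\,(nS_++NS_-)\,\delta\vec q\\&+(\vec U\partial_cN-2c\,\Omega\vec B)\,\delta c+(\vec U\partial_gN-N\vec Z)\,\delta g,\end{aligned}\tag{3.5}$$

$$\Delta\,\delta g=-2s\Omega\nu\,\vec U\cdot\delta\vec q-\frac{2s\Omega^2\nu}{N}\,\delta n+\Omega^2\Big(\frac{2s}{1+c}-1-\frac{2s\,\partial_cN}{N}\Big)\delta c .\tag{3.6}$$

Here we used $\partial_g(gf)=2-f$ and defined

$$\vec Z=\tfrac{1+\nu}{2}\,S^2\vec E+\tfrac{1-\nu}{2}\,(S^T)^2\vec E,\qquad \Delta=2-f+\vec E\cdot S^2\vec E+\frac{2s\Omega^2\,\partial_gN}{N}.\tag{3.7}$$

Since $|\vec E\cdot S^2\vec E|\le\ell$ and $\partial_gN>0$, eq. (2.10) gives $\Delta\ge2(1-f)>0$.

The only input that is not algebraic in the horizon data is the static response of the embedding,

$$\delta c=c_n\,\delta n+\vec\chi\cdot\delta\vec q .\tag{3.8}$$

We will not need the value of $\vec\chi$.

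### 3.3 Perpendicular fields

If $\vec E\cdot\vec B=0$, then $\Omega=\Omega_D=0$ and $\vec b=\vec\beta$, so (3.3) factorizes. For every direction of $\vec k$, the NG mode drifts with velocity $\vec\beta$ and the charge mode with velocity $\vec v=d\vec J/dD$. For $\vec E=E\hat x$ and $\vec B=B\hat z$,

$$\vec\beta=\frac{E}{g^2+B^2}\,(\nu g,\,-B,\,0).$$

This agrees with the result of [9] for $k_z=0$. It is the velocity of the open string horizon, which was identified with the mean velocity of the carriers in [20]. Since $\vec U\perp\vec V$ and $|\nu|<1$, eq. (2.10) gives

$$|\vec\beta|^2=\nu^2U^2+V^2<f(u_*)<1 .\tag{3.9}$$

The drift is therefore always slower than light.

We next compute the second-order term for $k_z=0$. Here $\delta\psi$ and $\delta A_z$ decouple from the other fields [9]. In the rest of this subsection, functions without a star depend on $u$. With $\Gamma^{ab}=L_0M^{(ab)}$, the equations are

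$$\begin{aligned}\partial_a(s\,\Gamma^{ab}\partial_b\delta\psi)+\kappa'\,(E\partial_y-B\partial_t)\,\delta A_z&=0,\\ \partial_a(g^{-1}\Gamma^{ab}\partial_b\delta A_z)-\kappa'\,(E\partial_y-B\partial_t)\,\delta\psi&=0 .\end{aligned}$$

Eqs. (2.4) and (2.6) give $\Gamma^{uu}=P$, $\Gamma^{u\mu}=-K^\mu$ and $P\,\Gamma^{\mu\nu}k_\mu k_\nu=(K^\mu k_\mu)^2+H$, where

$$H=g\,c^3\big[g^2(fk^2-\omega^2)-\mathcal B^2\big]-(\vec J\cdot\vec k-D\omega)^2,\qquad\mathcal B=B\omega+Ek_y .\tag{3.10}$$

We extract from both fields the regular phase $\exp\big(i\int_0^u(K^\mu-K^\mu_*)k_\mu\,du/P\big)$, and call the remaining amplitudes $\Psi$ and $\mathcal A_z$. In terms of $d\sigma=du/P$ and $\lambda=N(\omega-\vec\beta\cdot\vec k)$, the equations become

$$\begin{aligned}(\partial_\sigma+i\lambda)\big[s\,(\partial_\sigma+i\lambda)\Psi\big]-sH\Psi+i\mathcal B\,(\partial_\sigma\kappa)\,\mathcal A_z&=0,\\ (\partial_\sigma+i\lambda)\big[g^{-1}(\partial_\sigma+i\lambda)\mathcal A_z\big]-g^{-1}H\mathcal A_z-i\mathcal B\,(\partial_\sigma\kappa)\,\Psi&=0 .\end{aligned}$$

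For the NG mode, $\lambda=O(k^2)$ and $\Psi=1+O(k^2)$. At first order, regularity at the horizon gives

$$\partial_\sigma\mathcal A_z=i\mathcal B\,g\,(\kappa-\kappa_*),\qquad \mathcal A_z|_{u=0}=0 .$$

We now integrate the first equation at second order from the boundary to the horizon. The flux $s\,\partial_\sigma\Psi$ vanishes at the boundary because there is no source, and at the horizon by regularity. Integrating the last term by parts, we obtain

$$\omega=\vec\beta\cdot\vec k-\frac{i}{s_*N}\int_0^{u_*}\frac{du}{P}\Big[sH-g\,\mathcal B^2(\kappa_*-\kappa)^2\Big]_{\omega=\vec\beta\cdot\vec k}+O(k^3).\tag{3.11}$$

The integral converges at the horizon, because (2.6) gives $H(u_*)=-\lambda^2$, which vanishes at $\omega=\vec\beta\cdot\vec k$. It is a quadratic form in $\vec k$ and defines the diffusion tensor. In the limit $E\to0$ it reduces to $\omega=-iD_\perp k^2$, with

$$D_\perp=\frac{1}{s_*N}\int_0^{u_H}du\,\frac{\sin^2\theta\cos^6\theta}{u^3}\sqrt{\frac{1+u^2f\theta'^2}{D^2u^6+(1+B^2u^4)\cos^6\theta}}\;>0 .\tag{3.12}$$

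This is the coefficient that was fitted numerically in [9]. By continuity, the NG mode with $k_z=0$ is also damped in a weak perpendicular electric field.

## 4 Nambu-Goldstone mode in the precessing steady state

We now take $\vec E\cdot\vec B\ne0$ and $D\neq0$. All functions are again evaluated at $u_*$.

### 4.1 Parallel fields

For $\vec E\parallel\vec B$, rotational symmetry forces $\vec b$, $\vec v$, $\vec U$ and $\vec\chi$ to lie along $\vec B$. For $\vec k\perp\vec B$, only the term $-s\Omega nS_+$ in (3.5) contributes to $w(\vec k)$. Eq. (3.3) then gives

$$\omega^2=\frac{g\sin^2\theta_*}{g^2+B^2}\;D\,\Omega\,\Omega_D\;k^2+O(k^3).\tag{4.1}$$

If $D\Omega\Omega_D>0$, the NG mode and the charge mode form a pair of sound waves. If $D\Omega\Omega_D<0$, one of them grows at a rate linear in $k$.

The sign has a simple interpretation. The charge is carried by strings attached to the rotating brane. When the phase is tilted, the strings slide toward the regions where the phase lags. If a higher density slows the precession, those regions lag further and collect still more charge.

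### 4.2 Arbitrary angle

At a general angle, $\vec v-\vec b$ and $\vec\chi$ are not fixed by symmetry. In three dimensions, however, there is always a direction with

$$\vec k\cdot(\vec v-\vec b)=0,\qquad\vec k\cdot\vec\chi=0 .\tag{4.2}$$

To find $w(\vec k)$ in this direction, we set $\delta n=0$ and $\delta\vec q=\vec k$, so that $\delta c=0$. Eqs. (3.5) and (3.6) then give $w(\vec k)=-s\Omega D\,\Sigma(\vec k)$, where

$$\Sigma(\vec k)=\vec k\cdot S_+\vec k+\frac{2}{\Delta}\Big[\frac{\partial_gN}{N}\,(\vec U\cdot\vec k)^2-(\vec U\cdot\vec k)(\vec Z\cdot\vec k)\Big].\tag{4.3}$$

We now show that $\Sigma$ is positive definite. The matrix $S_+$ is positive, so $\langle\vec x,\vec y\rangle=\vec x\cdot S_+^{-1}\vec y$ is an inner product. The largest eigenvalue of a symmetrized product of two vectors gives

$$2(\vec U\cdot\vec k)(\vec Z\cdot\vec k)\le\big(\langle\vec U,\vec Z\rangle+\|\vec U\|\,\|\vec Z\|\big)\;\vec k\cdot S_+\vec k .$$

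From $\vec U=S_+\vec E$ we have $\langle\vec U,\vec Z\rangle=\vec E\cdot S^2\vec E$ and $\|\vec U\|^2=g\ell$. The matrices $S$ and $S^T$ commute and their product is $S_+/g$, so

$$\|S^2\vec E\|^2=\|(S^T)^2\vec E\|^2=\ell/g .$$

The vector $\vec Z$ is a convex combination of these two vectors. Hence $\|\vec U\|\|\vec Z\|\le\ell$. Dropping the non-negative term in (4.3), and using (3.7) and (2.10), we find

$$\Sigma(\vec k)\ge\frac{\Delta-\vec E\cdot S^2\vec E-\ell}{\Delta}\;\vec k\cdot S_+\vec k\;\ge\;\frac{2(1-f)}{\Delta}\;\vec k\cdot S_+\vec k\;>0 .\tag{4.4}$$

For $\Omega_D\neq0$, the two frequencies in the direction (4.2) are therefore

$$\omega_\pm=\vec b\cdot\vec k\pm\sqrt{s\,D\,\Omega\,\Omega_D\,\Sigma(\vec k)}+O(k^2).\tag{4.5}$$

This proves the criterion (1.1). **A precessing state satisfying (2.12) and $D\Omega\Omega_D<0$ has a QNM whose growth rate is linear in $|\vec k|$ at small momentum.** No restriction on the temperature, the field strengths or the angle was used. The discriminant of (3.3) is continuous in $\vec k$, so the unstable directions fill an open cone.

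### 4.3 Unstable states

It remains to show that the criterion is actually met. We take $D>0$, since the case $D<0$ follows by charge conjugation. Eq. (2.11) gives

$$\Omega=(\vec E\cdot\vec B)\,R,\qquad R=\frac{1+\cos^2\theta_*}{N},\tag{4.6}$$

so (1.1) is equivalent to $dR/dD<0$.

The numerator of $R$ lies between 1 and 2, and $N\ge D$. Suppose that a branch satisfying (2.12) extends from $D_1$ to some $D_2\ge2N(D_1)$. Then $R(D_2)<R(D_1)$. By the mean value theorem, the branch contains an interval of unstable states. This holds at any field strength.

For weak fields, the criterion becomes a property of the equilibrium state. At $\vec E=0$ we have $\mathcal T=sN\Omega$, so (2.12) reduces to $\partial m_1/\partial\theta_*\ne0$. Any equilibrium embedding with this property continues smoothly to a NESS for small $\vec E$, and $R$ is smooth along the continuation. If $dR/dD<0$ in equilibrium, every sufficiently weak electric field with $\vec E\cdot\vec B\ne0$ therefore gives an unstable state.

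We can locate such embeddings at both ends of the chirally broken branch.

1. **Near chiral restoration.** Appendix B constructs the branch analytically at low temperature, for densities slightly below the critical density. It proves that $\partial m_1/\partial\theta_*\ne0$ and $dR/dD<0$ there. This gives an open set of unstable states with no numerical input.

2. **Near the onset of density.** The numerical phase diagram of [6] shows that, at low temperature, the branch emerges continuously from the Minkowski embedding, with $D\to0$ and $\theta_*\to\pi/2$. Taking this as input, $N\to0$ and $R\to\infty$. Intervals with $dR/dD<0$ therefore accumulate at $D=0$.

## 5 Conclusion and Discussion

We have obtained the leading dispersion relation (3.3) of the NG mode for arbitrary constant fields and any direction of the momentum. For perpendicular fields it reduces to a drift, which obeys the bound (3.9). For momenta transverse to $\vec B$, the diffusive correction to this drift is (3.11).

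For all other angles, the pure drift law fails generically at finite density. The precession frequency responds to the density, and the current responds to the gradient of the phase. Together these two effects produce either a pair of propagating modes or an instability. The instability occurs whenever the precession slows with increasing density, and we have proved that such states exist.

This instability differs from the chiral helix instability of [12] and from the growing mode of [11]. Both of those are present at $\vec E=0$ and have momentum along $\vec B$. The mode (4.5) requires $\vec E\cdot\vec B\ne0$, and for parallel fields it has momentum transverse to $\vec B$. Its growth rate is linear in $k$, so at long wavelengths it dominates any growth of order $k^2$ in the same background.

Several questions remain open. The criterion (1.1) is sufficient for instability, and we do not claim that it is necessary. We have not determined the sign of $\Omega_D$ over the whole phase diagram, or the sign of the diffusion tensor (3.11) in strong electric fields. Finding the end point of the instability requires a nonlinear analysis. Finally, the boundary gauge field is non-dynamical here, and Coulomb forces would modify the charge mode at the longest wavelengths.

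## Appendix A Regular solutions at the effective horizon

**The radial kinetic term.** In terms of $X'=(\theta',\phi',a'_\mu)$, block expansion of $\det M$ gives

$$L_0^2=c^3Q\,(G_{uu}+X'\cdot\mathsf NX'),$$

$$X'\cdot\mathsf NX'=\theta'^2+s\phi'^2-(sq\phi'+a')\cdot\hat M^{-1}(sq\phi'-a').$$

The momenta are $p=\partial L_0/\partial X'=P\,\mathsf NX'=(p_\theta,p_\psi,j^\mu)$, with $p_\psi=s(P\phi'-K^\mu q_\mu)$. The sum and difference of (2.5) give $G_{\mu\nu}K^\nu=F_{\mu\nu}j^\nu+q_\mu p_\psi$ and $Pa'=hj-FK$. Hence

$$p\cdot\mathsf N^{-1}p=p_\theta^2+\frac{p_\psi^2}{s}+G_{\mu\nu}K^\mu K^\nu+h_{\mu\nu}j^\mu j^\nu .\tag{A.1}$$

Both $\mathsf N$ and $\mathsf N^{-1}$ are finite for $Q>0$. They therefore keep the signature $(5,1)$ that they have near the boundary. By (A.1), $\mathsf N^{-1}$ also stays finite at $Q=0$. There, (2.6) gives

$$X'\cdot\mathsf NX'=\frac{\alpha_+\alpha_-}{c^3Q}+O(1),\qquad\alpha_\pm=(K\pm j)^\mu(sq_\mu\phi'\mp a'_\mu).\tag{A.2}$$

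For $\vec E\ne0$ the linear forms $\alpha_\pm$ are independent, because $\vec U\neq0$. Exactly two eigenvalues of $\mathsf N$ thus diverge, with opposite signs. It follows that at $Q=0$ the matrix $\mathsf N^{-1}$ is positive semidefinite of rank four, with kernel spanned by $\alpha_\pm$.

**The family of steady states.** We express $p_\psi$ and $j^\mu$ through the constants (2.7), and define

$$W^2(u,\theta)=c^3Q-p\cdot\mathsf N^{-1}p\,\big|_{p_\theta=0}.$$

The definition of $P$ implies $G_{uu}P^2+p_\theta^2=W^2$. The radial problem is then the zero-energy motion of a particle in the $(u,\theta)$ plane, with potential $-W^2/2$ and time $d\sigma=du/P$.

At the horizon $p=-(\alpha_++\alpha_-)/2$, which has unit norm with respect to the form $\alpha_+\alpha_-$. By (A.2), $p\cdot\mathsf N^{-1}p=c^3Q$ to first order around this point. Thus $(u_*,\theta_*)$ is a fixed point of zero energy.

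Along the curve $Q=0$ we have $W^2\le0$, so the Hessian of $W^2$ has at most one positive direction. It has exactly one, because a regular solution approaches the fixed point exponentially in $\sigma$. The regular solution is therefore the one-dimensional stable manifold, which is analytic and depends smoothly on the parameters.

To include $\vec E=0$, note that the only term of $W^2$ singular at $f=0$ is $\mathcal P^2/(gf)$. Here $\mathcal P=\vec E\cdot\vec J+\Omega\mathcal T$ is constant. The canonical shift $\tilde p=G_{uu}P+\mathcal P/f$ cancels this term in the Hamiltonian and places the fixed point at $\tilde p=gN$. At $\vec E=0$ and $q_\mu=0$, the eigenvalues of the linearized flow are $\pm f'(u_H)N$, $0$ and $0$. The strong stable manifold thus remains smooth in the parameters there.

**Regular fluctuations.** For $\vec E\neq0$, the linearized radial equations have the form

$$\Pi=\mathsf P\,\delta X'+\mathsf C\,\delta X,\qquad\Pi'=\mathsf C^\dagger\delta X'+\mathsf R\,\delta X .$$

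Here $\mathsf C$ and $\mathsf R$ are analytic at $u_*$ and polynomial in $k_\mu$, and $\mathsf C^\dagger$ is continued analytically from real $k_\mu$. The Wess-Zumino term is linear in $X'$, so $\mathsf P=\partial^2L_0/\partial X'\partial X'$. Its inverse is

$$\mathsf P^{-1}=\frac1P\Big(\mathsf N^{-1}+\frac{X'X'^T}{G_{uu}}\Big).$$

At the horizon $\alpha_+\alpha_-=L_0^2\ne0$ on the background, so $X'$ does not lie in the range of $\mathsf N^{-1}$. Hence $\mathsf P^{-1}$ has a simple pole, whose residue $\mathsf Z$ is semidefinite of rank five.

The twelve-dimensional system for $(\delta X,\Pi)$ therefore has a regular singular point, with residue

$$\mathsf A=\begin{pmatrix}1\\ \mathsf C^\dagger\end{pmatrix}\mathsf Z\begin{pmatrix}-\mathsf C&1\end{pmatrix}.$$

This matrix has rank five for every $k_\mu$. Its nonzero eigenvalues are those of $\mathsf Z(\mathsf C^\dagger-\mathsf C)$. For real $k_\mu$ this is a semidefinite matrix times an anti-Hermitian one, so the eigenvalues are purely imaginary.

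For small complex $k_\mu$, no eigenvalue is then a positive integer. The Frobenius recursion assigns exactly one regular solution to each vector in $\ker\mathsf A$, and every regular solution arises in this way. The kernel has dimension seven and varies analytically with $k_\mu$, which is the statement used in section 3.1.

## Appendix B Embeddings near the critical density

The low-temperature chiral transition was studied in [6, 7]. Here we determine the sign of $dR/dD$ near it. We set $B=1$ and $r=1/u$. The equilibrium embedding extremizes

$$\int\sqrt{dr^2+r^2f\,d\theta^2}\;\mathcal W,\qquad\mathcal W=\sqrt{D^2+r^2(r^4+1)\,c^3}.\tag{B.1}$$

**Zero temperature.** In the coordinates $(\rho,y)=r(\cos\theta,\sin\theta)$, the extremals are zero-energy trajectories of

$$\ddot\rho=3\rho^5+c^2(3-2c)\,\rho,\qquad\ddot y=-2c^3y,$$

where a dot denotes the derivative with respect to an auxiliary time $\tau$. They leave the origin with velocity $D(\cos\epsilon,\sin\epsilon)$, where $\epsilon=\theta_*$. The mass $m_1$ is the value of $y$ at the time when $\rho$ diverges.

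For small $\epsilon$ we have $c^2(3-2c)=1+O(\epsilon^4)$. Up to $O(\epsilon^4)$, the divergence time is therefore $\tau_\infty(D\cos\epsilon)$, where

$$\tau_\infty(d)=\int_0^\infty\frac{d\rho}{\sqrt{d^2+\rho^2+\rho^6}}.$$

The second equation is $\ddot y+2y=6y^3/\rho^2+O(\epsilon^5)$. Its leading solution $y=D\epsilon\sin(\sqrt2\tau)/\sqrt2$ first vanishes at $\tau_0=\pi/\sqrt2$. The critical density $D_c$ is the unique solution of $\tau_\infty(D_c)=\tau_0$.

Including the cubic term, and counting $\delta D=D-D_c$ as $O(\epsilon^2)$, we obtain

$$m_1=D_c\,\epsilon\Big[\gamma\,\frac{\delta D}{D_c}+\frac{3I-\gamma}{2}\,\epsilon^2\Big]+O(\epsilon^5).\tag{B.2}$$

The two constants are

$$\gamma=\int_0^\infty\frac{D_c^2\,d\rho}{(D_c^2+\rho^2+\rho^6)^{3/2}}<1,\qquad I=\int_0^{\tau_0}z\,\sin^4(\sqrt2\tau)\,d\tau,$$

where $z=D_c^2/\rho^2$ is evaluated on the critical trajectory. The bound on $\gamma$ follows by dropping $\rho^6$. At $T=0$ we have $R=(1+\cos^2\epsilon)/D$, so along $m_1=0$

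$$\frac{\delta D}{D_c}\simeq-\Big(\frac{3I}{2\gamma}-\frac12\Big)\epsilon^2,\qquad\delta\ln R\simeq\Big(\frac{3I}{2\gamma}-1\Big)\epsilon^2 .\tag{B.3}$$

It suffices to show that $I>2/3$.

Both $z$ and $z_0=1/\sinh^2\tau$ satisfy $\ddot z=6z^2+4z$. Since $\dot\rho^2\ge D_c^2+\rho^2$, the difference $\zeta=z_0-z$ is non-negative. It obeys $\ddot\zeta=(6z+6z_0+4)\zeta\ge0$, with $\zeta(0)=0$ and $\zeta(\tau_0)=1/\sinh^2\tau_0$. Convexity then gives

$$\zeta\le\frac{\tau}{\tau_0\sinh^2\tau_0}.$$

Next we use $\sin^4x=\sin^2x-\frac14\sin^22x$ and the standard integral

$$\int_0^\infty\frac{\sin^2a\tau}{\sinh^2\tau}\,d\tau=\frac{\pi a\coth\pi a-1}{2}.$$

They imply $\int_0^\infty z_0\sin^4(\sqrt2\tau)\,d\tau>\sqrt2\pi/4-3/8$. Subtracting bounds for the tail $\tau>\tau_0$ and for the contribution of $\zeta$, we find

$$I>\frac{\sqrt2\pi}{4}-\frac38-(\coth\tau_0-1)-\frac{3\tau_0}{16\sinh^2\tau_0}>0.735-0.024-0.021=0.69 .$$

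By (B.3), $D$ decreases and $R$ increases with $\epsilon$ for small $\epsilon>0$. Hence $dR/dD<0$. Eq. (B.2) also gives $\partial m_1/\partial\theta_*\simeq D_c(3I-\gamma)\epsilon^2\ne0$.

**Low temperature.** These strict inequalities persist at small $T$. The momentum conjugate to $\theta$ in (B.1) vanishes at $r_H=\pi T$, and its source is $\partial_\theta\mathcal W=O(r^2)$. Since

$$\int_{r_H}^r\tilde r^{\,2}\,d\tilde r\le\frac{r^3f}{3},$$

the integrated equation gives $d\theta/dr=O(r)$ uniformly in $T$. It is therefore a contraction on $[r_H,r_0]$ for a small $r_0$ independent of $T$, also for nearby complex values of $(D,\theta_*)$. Beyond $r_0$, the temperature is a regular perturbation.

Thus $m_1(D,\theta_*)$ and $R$ converge to their zero-temperature values together with their derivatives. The embeddings used in section 4.3 consequently exist on an open set of $(D,T)$ with $T>0$.
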